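\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem*{definition}{Def$^{\textnormal{\textbf{n}}}$}
\newtheorem*{thm}{Th$^{\textnormal{\textbf{m}}}$}
\newtheorem*{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\half}{\tfrac12}

\begin{document}

\baselineskip=16pt
\numberwithin{equation}{section}
\thispagestyle{empty}

\vspace*{1.8cm}
\begin{center}
{\Huge Isospectral G$_{2}$-Manifolds and\\ \vspace{.2cm} M-Theory Compactifications}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1.5cm}

The massless spectrum of M-Theory on a compact $G_2$-Manifold depends on just two Betti numbers, so it says little about the internal space. One might hope to recover that space from the infinite towers of massive modes. We show that this is impossible. We construct two compact manifolds of holonomy exactly $G_2$ that are not homotopy equivalent, but whose Kaluza-Klein spectra agree at every mass level and for every spin. We also construct two compact orbifolds of holonomy $G_2$ whose supergravity spectra agree in the same sense, but whose singularities support different gauge algebras, $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ and $\mathfrak{su}(2)$. All four spaces are quotients of one Joyce manifold. To our knowledge they are the first isospectral, non-isometric compact spaces of holonomy $G_2$.

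\newpage
\tableofcontents
\newpage

\section{Spectra of $G_2$-Manifolds}

Let $X$ be a compact seven-manifold with a torsion-free $G_2$ three-form $\phi$. Eleven-dimensional supergravity on $\R^{1,3}\times X$ looks four-dimensional at long distances, with infinitely many species of particles. Their masses are given by the eigenvalues of geometric operators on $X$: the Hodge Laplacians, the Lichnerowicz Laplacian, and the Dirac and Rarita-Schwinger operators \cite{dnp}. The geometry therefore fixes the masses. This paper concerns the opposite direction.

\subsection{Motivating the Inverse Problem}

Kennon's review \cite{Kennon} describes the reduction at the massless level. Besides the gravity multiplet there are $b_2(X)$ vector multiplets and $b_3(X)$ chiral multiplets. It is known that these numbers fail to identify $X$. Corti, Haskins, Nordstr\"om and Pacini found twisted connected sums with equal Betti numbers that differ in torsion or in their Pontryagin class \cite{chnp}. Crowley and Nordstr\"om found $G_2$-Manifolds that are homeomorphic but not diffeomorphic \cite{cn}. Crowley, Goette and Nordstr\"om separated components of the moduli space on a fixed manifold \cite{cgn}. These results give different vacua with the same massless fields, but they do not match the massive fields. In fact the invariant $\bar\nu$ of \cite{cgn} is built from $\eta$-invariants, so in those examples it is the massive spectrum that tells the vacua apart.

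Matching all eigenvalues is a classical problem in Riemannian geometry. Milnor solved it for flat tori \cite{Milnor}, and Sunada gave a general method based on finite groups \cite{Sunada}. The earlier examples closest to ours are of three kinds. There are isospectral flat manifolds with different holonomy properties or cohomology rings \cite{mr,lmr}. There are isospectral nearly K\"ahler manifolds \cite{Vasquez}. There are also isospectral orbifolds with different isotropy groups \cite{ssw,rsw}. None of these has holonomy $G_2$.

There is a reason why this case needs a separate construction. Sunada's method is usually applied to a space whose fundamental group or isometry group can be chosen at will. A compact manifold of holonomy $G_2$ has a finite fundamental group and a finite isometry group, and neither can be prescribed. The method needs non-cyclic groups that act freely, together with further isometries that permute their elements in a particular way. The quotients must then be told apart, although many of their invariants automatically agree.

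\subsection{Isospectral Compactifications}

Each representation of $G_2$ gives a vector bundle over $X$. These include the tensor bundles and the spinor bundle of the $G_2$-Structure.

\begin{definition} \textit{Strongly Isospectral.} A \textit{natural operator} is a self-adjoint elliptic differential operator on one of these bundles that is constructed locally from $\phi$. In particular, it commutes with local diffeomorphisms that preserve $\phi$. Two compact $G_2$-Manifolds, or $G_2$-Orbifolds, are \textit{strongly isospectral} if each natural operator has the same eigenvalues on both, counted with multiplicity.
\end{definition}

All the mass operators listed above are natural. Our main result is the following.

\begin{thm} \textit{Smooth Isospectral Pair.} There are compact seven-manifolds $X_1$ and $X_2$, with metrics of holonomy exactly $G_2$, that are strongly isospectral and not homotopy equivalent. Both have fundamental group $\Z_2^2$ and $(b_2,b_3)=(3,16)$.
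\end{thm}

Non-Abelian gauge fields require a singular internal space, so it is natural to ask the same question there.

\begin{thm} \textit{Singular Isospectral Pair.} There are compact orbifolds $Y_1$ and $Y_2$, with metrics of holonomy exactly $G_2$, that are strongly isospectral and have different singular sets. In both, every singular point is modeled on $\R^3\times\C^2/\{\pm1\}$. The singular set of $Y_1$ has two connected components, and that of $Y_2$ has one.
\end{thm}

The analytic input is Joyce's existence theorem \cite{Joyce1,Joyce2,JoyceB}, and the spectral input is Sunada's method. What we add is a resolution with enough symmetry, the subgroups to which the method applies, and the computations that distinguish the quotients.

\subsection{Sunada's Method}

\begin{definition} \textit{Almost Conjugate.} Subgroups $K_1,K_2$ of a finite group $G$ are \textit{almost conjugate} if there is a bijection $K_1\to K_2$ that sends each element to one of its conjugates in $G$.
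\end{definition}

The next result is due to Sunada \cite{Sunada}. B\'erard extended it to actions that are not free \cite{Berard}. We recall the proof to make clear that it covers all the fields.

\begin{thm} \textit{Sunada's Theorem.} Let a finite group $G$ act on a compact $G_2$-Manifold $(M,\phi)$ and preserve $\phi$. If $K_1,K_2\subset G$ are almost conjugate, then $M/K_1$ and $M/K_2$ are strongly isospectral.
\end{thm}

\begin{proof}
Since $G$ preserves $\phi$, it acts on the bundle of $G_2$ frames, and hence on every associated bundle. An eigenspace $E$ of a natural operator on $M$ is then a finite-dimensional representation of $G$. The corresponding eigenspace on $M/K_i$ is the invariant subspace $E^{K_i}$, and
\begin{equation}
\dim E^{K_i}=\frac{1}{|K_i|}\sum_{k\in K_i}\operatorname{tr}(k|_E).
\end{equation}
Conjugate elements have equal traces, so the right side is the same for $i=1$ and $i=2$.
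\end{proof}

The argument applies to any $G$-invariant subspace of $E$. It therefore also matches the coexact, transverse and traceless modes that remain after gauge fixing.

\section{A Symmetric Joyce Manifold}

We need a simply-connected $G_2$-Manifold with a suitable non-Abelian symmetry group. We use an orbifold of the type $T^7/\Z_2^3$ considered by Joyce, with the shifts arranged to have a cyclic symmetry. Quotients of such spaces by half-period translations also go back to Joyce \cite{Joyce2}.

\subsection{The Orbifold and Its Symmetries}

Give $T^7=\R^7/\Z^7$ the coordinates $(u_1,u_2,u_3;w_1,w_2,w_3;s)$. Indices $j$ are always read modulo $3$. Choose positive lengths $\ell_u,\ell_w,\ell_s$ and put $z_j=\ell_w w_j+i\ell_u u_j$. The flat $G_2$ three-form is
\begin{equation}
\phi_0=\ell_s\,ds\wedge\frac{i}{2}\sum_{j}dz_j\wedge d\bar z_j+\operatorname{Re}(dz_1\wedge dz_2\wedge dz_3).
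\end{equation}
It is preserved by the three maps
\begin{align}
\alpha_1(u;w;s)&=(-u_1,\,u_2,\,u_3;\ w_1,\,-w_2,\,\half-w_3;\ -s),\\
\alpha_2(u;w;s)&=(u_1,\,-u_2,\,u_3;\ \half-w_1,\,w_2,\,-w_3;\ -s),\\
\alpha_3(u;w;s)&=(u_1,\,u_2,\,-u_3;\ -w_1,\,\half-w_2,\,w_3;\ -s).
\end{align}
On $T^7$ they are commuting involutions, and they generate a group $\Gamma\cong\Z_2^3$. The same formulas define affine maps of $\R^7$. Together with $\Z^7$ these generate a crystallographic group $\widetilde\Gamma$, and $T^7/\Gamma=\R^7/\widetilde\Gamma$.

We use two kinds of additional symmetry. For $p,q\in\F_2^3$ and $r\in\F_2$, let $\tau(p;q;r)$ be the translation
\begin{equation}
(u;w;s)\mapsto(u+\half p;\ w+\half q;\ s+\half r).
\end{equation}
These translations commute with $\Gamma$ on $T^7$. Let $\rho$ be the cyclic permutation that moves the entries $u_j,w_j$ to position $j+1$ and fixes $s$. It preserves $\phi_0$ and satisfies $\rho\alpha_j\rho^{-1}=\alpha_{j+1}$. So the group
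\begin{equation}
G=\{\tau(p;q;r)\}\rtimes\langle\rho\rangle\cong\Z_2^7\rtimes\Z_3
\end{equation}
acts on $T^7/\Gamma$. Conjugation by $\rho$ shifts $p$ and $q$ cyclically. For example, it takes $\tau(110;011;1)$ to $\tau(011;101;1)$.

\begin{lemma} \textit{Fixed Points.} Let $\tau=\tau(p;q;r)$ and $\gamma\in\Gamma$. Then $\tau\gamma$ has a fixed point on $T^7$ exactly in the following cases.
\begin{enumerate}
\item[(a)] $\gamma=1$ and $\tau=1$.
\item[(b)] $\gamma=\alpha_j$ and $q_j=p_{j+1}=p_{j+2}=0$.
\item[(c)] $\gamma=\alpha_{j+1}\alpha_{j+2}$ and $(p_j,q_j,r)=(0,1,0)$.
\item[(d)] $\gamma=\alpha_1\alpha_2\alpha_3$ and $q=111$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\tau\gamma$ acts on each coordinate circle by a reflection or a translation. It has a fixed point exactly when all of these translations vanish. The map $\alpha_j$ fixes $w_j,u_{j+1},u_{j+2}$ and reflects the other coordinates. The map $\alpha_{j+1}\alpha_{j+2}$ fixes $u_j$ and $s$, translates $w_j$ by $\half$, and reflects the rest. The map $\alpha_1\alpha_2\alpha_3$ translates every $w_j$ by $\half$ and reflects the rest. Composing with $\tau$ gives the stated conditions.
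\end{proof}

Taking $\tau=1$ shows that the only non-trivial elements of $\Gamma$ with fixed points are the $\alpha_j$. Their fixed sets are mutually disjoint, because a product of two of them acts freely. The fixed set of $\alpha_j$ consists of the sixteen three-tori
\begin{equation}
u_j,\ s,\ w_{j+1}\in\{0,\half\},\qquad w_{j+2}\in\{\tfrac14,\tfrac34\}.
\end{equation}
The map $\alpha_{j+1}$ exchanges the two values of $w_{j+2}$, and $\alpha_{j+2}$ exchanges the two values of $w_{j+1}$. Each preserves the other three labels. Hence the singular set of $T^7/\Gamma$ consists of twelve disjoint tori, each with a neighborhood $T^3\times(B^4/\{\pm1\})$. They are represented by
\begin{equation}\label{reps}
L_{j,\epsilon,\delta}=\{u_j=\half\epsilon,\ s=\half\delta,\ w_{j+1}=0,\ w_{j+2}=\tfrac14\},\qquad \epsilon,\delta\in\{0,1\}.
\end{equation}
We call the four tori with a given $j$ the $j^{\text{th}}$ \textit{block}.

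\subsection{The Orbifold Resolution}

To resolve a singular torus $L$ one must choose a constant direction tangent to it. For $L_{j,\epsilon,\delta}$ we choose $\partial/\partial u_{j+1}$. This choice is compatible with $\rho$, but it treats $u_{j+1}$ and $u_{j+2}$ differently. That asymmetry is what will make $X_1$ and $X_2$ distinct.

Take orthonormal coordinates $y_1,y_2,y_3$ along $L$, with $y_1=\ell_u u_{j+1}$, oriented so that near $L$
\begin{equation}
\phi_0=dy_1\wedge dy_2\wedge dy_3-\sum_{k=1}^3 dy_k\wedge\omega_k .
\end{equation}
Here $(\omega_1,\omega_2,\omega_3)$ is a constant hyperk\"ahler triple on the normal space. Let $I$ be the complex structure with K\"ahler form $\omega_1$, and let $\zeta$ be the normal coordinate. Blow up the origin of $\C^2/\{\pm1\}$ with respect to $I$. Keep $\omega_2$ and $\omega_3$, and replace $\omega_1$ by
\begin{equation}
\omega_1^t=i\partial\bar\partial F_t(|\zeta|).
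\end{equation}
The function $F_t$ is the Eguchi-Hanson potential of scale $t$ near the exceptional sphere. A fixed radial cutoff joins it to the flat potential. We use the same $F_t$ at all twelve tori. For small $t$ this gives a closed $G_2$ three-form $\phi^t$ on a compact manifold $M$.

\begin{lemma} \textit{Invariance of the Resolution.} The action of $G$ on $T^7/\Gamma$ lifts to $M$ and preserves $\phi^t$.
\end{lemma}

\begin{proof}
Let $g\in G$ take the singular component $L$ to $L'$. After composing with an element of $\Gamma$, we may regard $g$ as an affine isometry between the representatives (\ref{reps}). Its linear part is a power of $\rho$ followed by sign changes. So it takes the chosen direction on $L$ to $\sigma$ times the chosen direction on $L'$, where $\sigma=\pm1$. It preserves $\phi_0$, and $\omega_1$ is the normal part of $-\partial/\partial y_1\lrcorner\,\phi_0$. Hence $g$ takes $I$ to $\sigma I$.

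Thus $g$ acts on normal spaces by a holomorphic or antiholomorphic linear isometry. Such a map lifts to the blow-up and preserves $|\zeta|$, so $g^*\omega_1^t=\sigma\omega_1^t$ and $g^*\omega_1=\sigma\omega_1$. Since also $g^*dy_1=\sigma\,dy_1$, the difference $\phi^t-\phi_0=-dy_1\wedge(\omega_1^t-\omega_1)$ is preserved.
\end{proof}

We now quote the existence result, in the case that we need.

\begin{thm} \textit{Joyce's Theorem, Equivariant Form.} Let $(M,\phi^t)$ be obtained as above from a flat $G_2$-Orbifold whose singular set is a disjoint union of tori with neighborhoods $T^3\times(B^4/\{\pm1\})$. For all sufficiently small $t>0$ there is a torsion-free $G_2$ three-form $\phi=\phi^t+d\eta$ on $M$. Its holonomy is exactly $G_2$ if $\pi_1(M)$ is finite. If a finite group of symmetries of the orbifold preserves the gluing data, then $\phi$ can be taken to be invariant.
\end{thm}

The existence and holonomy statements are in \cite{Joyce1,Joyce2} and \cite[Chapters 10 and 11]{JoyceB}. The equivariant statement is recorded in \cite[Section 2]{dpw}. It holds because $\eta$ is the limit of an iteration that starts at zero. Each step solves a linear elliptic equation built from the gluing data, and the solution is unique once it is taken orthogonal to the harmonic forms. Every iterate is therefore invariant. From now on we fix such a $G$-invariant $\phi$.

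\subsection{Topological Results}

Each $L$ is replaced in $M$ by an exceptional submanifold $T^3\times S^2$ of codimension two. We co-orient it using $I$, and denote its class in $H^2(M,\Z)$ by $D_L$ or $D_{j,\epsilon,\delta}$. Let $\mathcal D$ be the union of the twelve exceptional submanifolds.

The complement $M\setminus\mathcal D$ is the smooth part of $\R^7/\widetilde\Gamma$. The fixed planes in $\R^7$ have codimension four, so $\pi_1(M\setminus\mathcal D)=\widetilde\Gamma$. A small loop around the exceptional submanifold over $L_{j,\epsilon,\delta}$ represents, up to conjugacy, the involution that fixes a lift of this torus. That involution is
\begin{equation}\label{meridian}
\sigma_{j,\epsilon,\delta}=e_{u_j}^{\epsilon}\,e_s^{\delta}\,\alpha_j ,
\end{equation}
where $e_x$ is the unit translation in the coordinate $x$.

The group $\pi_1(M)$ is the quotient of $\widetilde\Gamma$ by the involutions that have fixed points. These include $\alpha_j$, and $e_x\alpha_j$ for each coordinate $x$ that $\alpha_j$ reflects. Every coordinate is reflected by some $\alpha_j$, so they generate $\widetilde\Gamma$. Hence $M$ is simply-connected, and $\phi$ has holonomy exactly $G_2$.

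The real cohomology is computed as in \cite{Joyce1}. The group $\Gamma$ acts on the seven coordinate one-forms by its seven non-trivial characters. It therefore fixes no constant two-form, and it fixes seven constant three-forms. Each $L$ contributes $D_L$ in degree two and $D_L\otimes H^1(L,\R)$ in degree three. So $b_2(M)=12$ and $b_3(M)=7+36=43$.

\begin{lemma} \textit{Action on Cohomology.} The translation $\tau=\tau(p;q;r)$ acts by
\begin{equation}\label{action}
\tau\cdot D_{j,\epsilon,\delta}=(-1)^{q_{j+2}}\,D_{j,\,\epsilon+p_j,\,\delta+r},
\end{equation}
with labels read modulo $2$. If $p_j=r=0$, it acts on the basis $du_{j+1},du_{j+2},dw_j$ of $H^1(L_{j,\epsilon,\delta},\R)$ by the signs
\begin{equation}\label{actionone}
(-1)^{q_{j+2}},\qquad(-1)^{q_{j+1}},\qquad(-1)^{q_{j+1}+q_{j+2}} .
\end{equation}
\end{lemma}

\begin{proof}
The translation changes the labels $(\epsilon,\delta)$ as stated. It also shifts $w_{j+1}$ and $w_{j+2}$, and we return to a representative (\ref{reps}) by applying $\alpha_{j+2}^{q_{j+1}}\alpha_{j+1}^{q_{j+2}}$. The linear part of this element gives (\ref{actionone}). In particular the chosen direction, and with it $I$, is multiplied by $(-1)^{q_{j+2}}$. Reversing $I$ reverses the co-orientation, which gives (\ref{action}).
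\end{proof}

We also need the integral structure of $H^2(M)$. As for the lattice of a Kummer surface \cite{Nikulin}, it is governed by a binary code that records branched double covers.

\begin{thm} \textit{The Integral Lattice.} The group $N=H^2(M,\Z)$ consists of the sums $\sum c_{j,\epsilon,\delta}D_{j,\epsilon,\delta}$ with $c_{j,\epsilon,\delta}\in\half\Z$ for which
\begin{equation}\label{code}
2c_{j,\epsilon,\delta}\equiv a_j+a_j'\,\epsilon+a''\,\delta\pmod 2
\end{equation}
for some $a_1,a_2,a_3,a_1',a_2',a_3',a''\in\F_2$.
\end{thm}

Note that the coefficient $a''$ is shared by all three blocks, while $a_j'$ may vary from block to block.

\begin{proof}
Since $M$ is simply-connected, $N$ is torsion-free. The class $D_L$ evaluates to $-2$ on its own exceptional sphere and to $0$ on the others. So the $D_L$ form a basis of $H^2(M,\mathbb Q)$, and every element of $N$ has coefficients in $\half\Z$.

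Let $m_L$ be integers. The class $\half\sum m_LD_L$ is integral exactly when $\sum m_LD_L$ vanishes in $H^2(M,\F_2)$. The sequence of the pair $(M,M\setminus\mathcal D)$ and the Thom isomorphism give an exact sequence
\begin{equation}
\operatorname{Hom}(\widetilde\Gamma,\F_2)=H^1(M\setminus\mathcal D,\F_2)\longrightarrow\F_2^{12}\longrightarrow H^2(M,\F_2).
\end{equation}
The first map evaluates a homomorphism on the loops (\ref{meridian}), and the second sends $(m_L)$ to $\sum m_LD_L$. So the class is integral exactly when there is a homomorphism $\chi:\widetilde\Gamma\to\F_2$ with
\begin{equation}
m_{j,\epsilon,\delta}\equiv\chi(\sigma_{j,\epsilon,\delta})=\chi(\alpha_j)+\chi(e_{u_j})\,\epsilon+\chi(e_s)\,\delta .
\end{equation}
This has the form (\ref{code}).

It remains to see that all choices of the seven coefficients occur. Each element of $\widetilde\Gamma$ acts on each of $u_1,u_2,u_3,s$ by $x\mapsto\pm x+n$ with $n\in\Z$. The sign and the parity of $n$ both define homomorphisms to $\F_2$. On the loops (\ref{meridian}), the sign for $u_j$ is the function that equals $1$ on block $j$ and $0$ elsewhere. The parity for $u_j$ equals $\epsilon$ on block $j$ and $0$ elsewhere. The parity for $s$ equals $\delta$ on every block. These seven functions span all functions of the form (\ref{code}).
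\end{proof}

\section{Smooth Compactifications}

\subsection{The Isospectral Quotients}

Put $h=\tau(100;100;0)$, and consider the two subgroups of $G$
\begin{align}
K_1&=\{1,\ h,\ \tau(010;010;1),\ \tau(110;110;1)\},\\
K_2&=\{1,\ h,\ \tau(001;001;1),\ \tau(101;101;1)\}.
\end{align}
Both are isomorphic to $\Z_2^2$. Conjugation by $\rho$ takes the third element of $K_1$ to the third element of $K_2$. Conjugation by $\rho^2$ does the same for the fourth elements. So $K_1$ and $K_2$ are almost conjugate.

Every non-trivial element of these groups has $q=p$, with $p\neq000$ and $p\neq111$. Case (b) of the fixed point lemma would force $p=000$, case (c) would force $p_j\neq q_j$, and case (d) would force $p=111$. So both groups act freely on $T^7/\Gamma$. The resolution map $M\to T^7/\Gamma$ is equivariant, so they also act freely on $M$. We set
\begin{equation}
X_1=M/K_1,\qquad X_2=M/K_2 .
\end{equation}
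These are smooth compact manifolds with holonomy exactly $G_2$ and fundamental group $\Z_2^2$. By Sunada's theorem they are strongly isospectral.

Formula (\ref{action}) shows how $K_i$ acts on the three blocks.
\begin{itemize}
\item On block $1$, each $K_i$ permutes the four tori simply transitively.
\item On block $2$, the element $h$ preserves each torus and acts on each $D_L$ by $-1$. There are two orbits of tori.
\item On block $3$, the element $h$ preserves each torus and acts on each $D_L$ by $+1$. There are two orbits of tori. For $K_1$ they are $\{\epsilon=0\}$ and $\{\epsilon=1\}$. For $K_2$ they are $\{\epsilon+\delta\equiv0\}$ and $\{\epsilon+\delta\equiv1\}$.
\end{itemize}
It follows that $b_2(X_i)=1+0+2=3$. Translations act trivially on the seven constant three-forms. By (\ref{action}) and (\ref{actionone}), the $h$-invariant part of $D_L\otimes H^1(L,\R)$ has dimension $2$ in block $2$ and dimension $1$ in block $3$. Hence
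\begin{equation}
b_3(X_i)=7+3+2\cdot2+2\cdot1=16 .
\end{equation}

\subsection{Distinguishing the Homotopy Types}

The lists above differ only in how the tori of block $3$ are paired. The integral lattice detects this difference, because (\ref{code}) treats $\epsilon$ and $\delta$ differently. We measure it with the order of a Tate cohomology group.

\begin{definition} \textit{Norm Index.} Let $X$ be a compact manifold with finite fundamental group $K$ and universal cover $\widetilde X$. Let $N=H^2(\widetilde X,\Z)$, and let $\mathrm{Nm}=\sum_{k\in K}k$ be the norm map on $N$. The \textit{norm index} of $X$ is
\begin{equation}
\iota(X)=[\,N^K:\mathrm{Nm}(N)\,]=|\widehat H^0(K,N)| .
\end{equation}
\end{definition}

A homotopy equivalence induces an isomorphism of fundamental groups and a compatible isomorphism between the groups $H^2$ of the universal covers. So $\iota$ is a homotopy invariant.

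\begin{thm} \textit{Norm Indices of the Quotients.} We have $\iota(X_1)=16$ and $\iota(X_2)=8$.
\end{thm}

\begin{proof}
Fix $i$. In blocks $1$ and $3$, the stabilizer in $K_i$ of each torus fixes the class $D_L$. We may therefore change the signs of some $D_L$ so that $K_i$ permutes the classes in these two blocks without signs. Condition (\ref{code}) is unaffected, since it is a congruence modulo $2$.

Let $E$ be the sum of the four classes in block $1$. Let $E_0$ and $E_1$ be the sums over the two orbits in block $3$. Since $h$ acts by $-1$ on block $2$, the invariant rational classes are
\begin{equation}\label{invariants}
xE+y_0E_0+y_1E_1 .
\end{equation}

We first decide which of these lie in $N$. The coefficients in block $2$ vanish, so $a''=0$ in (\ref{code}). Thus the parities in block $3$ may depend on $\epsilon$ only. Block $1$ imposes no condition beyond $x\in\half\Z$. For $K_1$ the orbits in block $3$ are the level sets of $\epsilon$, so $y_0$ and $y_1$ are arbitrary elements of $\half\Z$. For $K_2$ each orbit contains both values of $\epsilon$, so all four parities must agree. In the coordinates $(x,y_0,y_1)$ we get
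\begin{equation}
N^{K_1}=(\half\Z)^3,\qquad N^{K_2}=\{(x,y_0,y_1)\in(\half\Z)^3:\ y_0-y_1\in\Z\}.
\end{equation}
These lattices have covolumes $\tfrac18$ and $\tfrac14$.

Next we compute the norms. The norm of $\sum c_LD_L$ is the class (\ref{invariants}) with
\begin{equation}
x=\sum_{L\in\text{block }1}c_L,\qquad y_k=2\sum_{L\in\text{orbit }k}c_L .
\end{equation}
An affine function on $\F_2^2$ takes the value $1$ an even number of times. So by (\ref{code}) the sum of the $c_L$ over any block is an integer. It follows that $x,y_0,y_1$ are integers and $y_0+y_1$ is even.

All such triples occur. The individual classes $D_L$ give $(1,0,0)$, $(0,2,0)$ and $(0,0,2)$. The class with $c_{j,\epsilon,\delta}=\half\delta$ lies in $N$. It gives $(1,1,1)$, because for either group each orbit in block $3$ contains exactly one torus with $\delta=1$. Hence for both groups
\begin{equation}
\mathrm{Nm}(N)=\{(x,y_0,y_1)\in\Z^3:\ y_0+y_1\text{ even}\},
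\end{equation}
which has covolume $2$. Dividing the covolumes gives the indices $16$ and $8$.
\end{proof}

So $X_1$ and $X_2$ are not homotopy equivalent, and the theorem on the smooth isospectral pair is proved. The proof works for all lengths $\ell_u,\ell_w,\ell_s$ and all sufficiently small $t$, so the pairs come in a family with these four parameters. Every spectral quantity agrees on the two sides of each pair. This includes the volume, the regularized determinants of the mass operators, and the invariant $\bar\nu$ of \cite{cgn}.

\section{Non-Abelian Gauge Symmetry}

A three-dimensional locus of $\C^2/\{\pm1\}$ singularities supports a seven-dimensional $\mathfrak{su}(2)$ gauge theory. Each connected component of such a locus contributes one factor $\mathfrak{su}(2)$ in four dimensions, when its Wilson lines are trivial \cite{Acharya,ag}. We now show that the supergravity spectrum does not determine the number of factors.

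\subsection{Quotients with Fixed Points}

Put $f=\tau(010;110;0)$, and consider the subgroups
\begin{align}
J_1&=\{1,\ f,\ \tau(110;011;1),\ \tau(100;101;1)\},\\
J_2&=\{1,\ f,\ \tau(011;101;1),\ \tau(001;011;1)\}.
\end{align}
Conjugation by $\rho$ matches the third elements, and conjugation by $\rho^2$ matches the fourth. So the orbifolds
\begin{equation}
Y_1=M/J_1,\qquad Y_2=M/J_2
\end{equation}
are strongly isospectral. Their holonomy is exactly $G_2$, since that of $M$ is.

The last two elements of $J_1$ act freely on $M$. Indeed, they have $r=1$ and $q\neq111$, which excludes cases (c) and (d) of the fixed point lemma. For case (b), the first has $q_j=0$ only for $j=1$, and then $p_2=1$. The second has $q_j=0$ only for $j=2$, and then $p_1=1$. The last two elements of $J_2$ are conjugate to these, so they also act freely. All singularities of $Y_1$ and $Y_2$ therefore come from $f$.

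\begin{lemma} \textit{The Fixed Set of $f$.} The fixed set of $f$ in $M$ consists of two three-tori, distinguished by $u_3=0$ and $u_3=\half$.
\end{lemma}

\begin{proof}
By the fixed point lemma, the only element of $f\Gamma$ with fixed points is
\begin{equation}
f\alpha_2\alpha_3(u;w;s)=(u_1,\,\half-u_2,\,-u_3;\ w_1,\,-w_2,\,-w_3;\ s).
\end{equation}
None of its fixed points is fixed by an $\alpha_j$, since otherwise a second element of $f\Gamma$ would have a fixed point. So the fixed set of $f$ lies in the smooth part of $T^7/\Gamma$, and is unchanged by the resolution. In $T^7$ it consists of the sixteen tori
\begin{equation}
u_2\in\{\tfrac14,\tfrac34\},\qquad u_3,\ w_2,\ w_3\in\{0,\half\}.
\end{equation}
The maps $\alpha_1$, $\alpha_2$ and $\alpha_3$ exchange the values of $w_3$, $u_2$ and $w_2$, respectively. Each preserves the other three labels. So $\Gamma$ permutes the sixteen tori freely, with two orbits labeled by $u_3$.
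\end{proof}

The involution $f$ acts by $-1$ on the four normal directions. Every singular point of $Y_i$ is therefore modeled on $\R^3\times\C^2/\{\pm1\}$. The last two elements of $J_1$ have $p_3=0$, so they preserve each of the two fixed tori. The last two elements of $J_2$ have $p_3=1$, so they exchange them. Hence the singular set of $Y_1$ has two components, each a free quotient of $T^3$ by an involution. The singular set of $Y_2$ is a single $T^3$. This proves the theorem on the singular isospectral pair.

\subsection{The Four-Dimensional Theories}

The Abelian gauge fields from the C-Field are counted by $b_2(Y_i)$, which we read off from (\ref{action}). On block $1$, the element $f$ fixes each $D_L$ and there are two orbits. On block $2$, each $J_i$ acts simply transitively. On block $3$, the element $f$ acts by $-1$. So $b_2(Y_i)=2+1+0=3$. With the standard rule recalled above, the gauge algebras are
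\begin{equation}
Y_1:\ \mathfrak{su}(2)\oplus\mathfrak{su}(2)\oplus\mathfrak u(1)^3,\qquad Y_2:\ \mathfrak{su}(2)\oplus\mathfrak u(1)^3 .
\end{equation}
They have different ranks. Yet every mode of the eleven-dimensional metric, C-Field and gravitino on $Y_1$ has a partner of the same mass and spin on $Y_2$.

\section{Conclusions}

The Kaluza-Klein spectrum of a compact manifold of holonomy $G_2$ does not determine its homotopy type, even when the fundamental group is also given. The agreement between topologically distinct vacua, previously known for the massless fields, can extend to every massive level. For singular spaces, the supergravity spectrum does not determine the rank of the gauge group.

These statements concern the linearized supergravity fields. We have not compared wrapped brane states or interactions, and we do not claim a duality of the full theories. In the singular case the gauge sectors, which live on the singular loci, are not part of the matched spectrum.

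Two questions remain open here. Our isospectral metrics depend on four parameters, while the moduli spaces of $X_1$ and $X_2$ have dimension sixteen. We do not know whether two distinct $G_2$-Manifolds can be isospectral along entire components of their moduli spaces. Our smooth examples also depend on a non-trivial fundamental group, so they do not decide whether the spectrum of the Laplacian on functions determines a simply-connected $G_2$-Manifold.

\end{document}
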